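# Global future asymptotics of the tilted perfect fluid Bianchi VI$_h$ state space for $-\frac19<h<0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late time regimes of the tilted perfect fluid cosmologies of type VI$_h$, with $-\frac19<h<0$ and $1\le\gamma<2$, in the full seven dimensional state space and without any smallness assumption on the data. Every model tends to the Collins solution if $\gamma\le\gamma_c=\frac{2(3+\sqrt{-h})}{5+3\sqrt{-h}}$. For $\gamma_c<\gamma\le\frac65$ generic models keep a finite tilt and a dynamically significant density and vorticity. The rotating self-similar solution of Apostolopoulos attracts all generic models for $\gamma$ in an interval $(\gamma_c,\gamma_1)$, and $\gamma_1=\frac65$ when $|h|$ is small. For $\gamma>\frac65$ generic models become extremely tilted. Their density parameter stays bounded away from zero and their Lorentz factor grows like $t^{(5\gamma-6)/(6-3\gamma)}$.

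## 1 Introduction

The Spatially Homogeneous (SH) cosmologies are the simplest setting in which the Einstein Field Equations (EFE) describe the joint evolution of shear, spatial curvature and rotation. We consider SH models with the perfect fluid source
$$T_{ab}=(\mu+p)u_au_b+p\,g_{ab},\qquad p=(\gamma-1)\mu,\qquad \mu>0. \tag{1.1}$$
Such a model is *tilted* when $u^a$ differs from the normal $n^a$ of the group orbits [1]. Type VI$_h$ is one of the most general tilted families.

In expansion-normalised variables the EFE form a dynamical system whose equilibrium points, apart from the extremely tilted ones, are self-similar solutions [2,3]. A stable equilibrium point describes the future of nearby models. To describe the other models one must control every kind of recurrent motion, including motion on the boundary of the state space. This is a real issue in type VI$_h$, where closed orbits act as attractors for some values of the parameters [4].

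The non-tilted class B models were analysed in [5]. Barrow and Hervik [6] found that, for the values of $h$ considered here, tilt destabilises the Collins solution at
$$\gamma_c=\frac{2(3+\sqrt{-h})}{5+3\sqrt{-h}}. \tag{1.2}$$
Apostolopoulos [7] constructed a rotating self-similar solution which exists for $-\frac19<h<0$ and $\gamma_c<\gamma<\frac32$. He suggested that it may be a future attractor, at least in the subclass $n^\alpha{}_\alpha=0$.

The closest work to ours is that of Hervik, van den Hoogen, Lim and Coley [4], which builds on [8,9]. They catalogued the equilibrium points, studied their local stability and explored the global flow numerically. In particular they found the solution of [7] to be locally stable in the full state space for $\gamma_c<\gamma<\frac65$. Their monotone functions show that the tilt decays for $\gamma\le\frac67$, restrict the irrotational models, and single out the value $\gamma=\frac65$. To our knowledge, no global convergence theorem in the full state space has been published for $\gamma>1$.

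Our goal is to prove global results for $-\frac19<h<0$ and $1\le\gamma<2$. They are collected in the Theorem of section 4.3:

- The Collins solution attracts all models exactly when $\gamma\le\gamma_c$.
- For $\gamma_c<\gamma\le\frac65$, tilt and vorticity persist but the tilt does not become extreme. On a subinterval, the solution of [7] attracts all generic models.
- For $\gamma>\frac65$, generic models become extremely tilted, at a rate which we determine.

The two thresholds are those of the local theory. What is new is that the statements hold for data arbitrarily far from any equilibrium point.

Instead of equilibrium points we study *invariant measures*, which also account for closed orbits and more complicated motion. We then apply the method of average Lyapunov functions from population dynamics [10,11]. One of our identities is modelled on the monotone functions of Hamiltonian origin constructed for class A in [12,13]. In class B the corresponding function need not be monotone, but its averages still give what we need.

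Section 2 presents the equations, section 3 treats the invariant measures, and section 4 derives the late time behaviour. Section 5 discusses the results and their limits.

Greek indices take the values $1,2,3$, capital indices the values $2,3$, and $8\pi G=c=1$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants at late times.

## 2 Dynamical state space in a triangular frame

Put $k=\sqrt{-h}$. A limiting argument will need type VI$_0$, so we allow $0\le k<\frac13$. We set
$$\beta=\frac{3\gamma-2}{2-\gamma},\qquad g=\frac{2-\gamma}{\gamma}=\frac2{1+\beta}. \tag{2.1}$$
The values $\gamma=1,\gamma_c,\frac65$ correspond to $\beta=1$, $\beta=\beta_c=2/(1+k)$ and $\beta=2$. Note that $3g-2$ has the sign of $2-\beta$.

By Gram–Schmidt orthonormalisation, every metric of this type can be written as $-dt^2+\sum(\omega^\alpha)^2$ with
$$\begin{aligned}\omega^1&=a_1dx^1,\qquad \omega^2=a_2\big(e^{(k+1)x^1}dx^2+f_2dx^1\big),\\ \omega^3&=a_3\big(e^{(k-1)x^1}dx^3+fe^{(k+1)x^1}dx^2+f_3dx^1\big),\end{aligned} \tag{2.2}$$
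where $a_\alpha,f,f_A$ depend on $t$. A prime denotes $a_1\,d/dt$. Then $(\omega^\alpha)'=L^\alpha{}_\delta\,\omega^\delta$ and, on each slice, $d\omega^A=dx^1\wedge M^A{}_B\,\omega^B$, where
$$L=\begin{pmatrix}\theta_1&0&0\\2s_2&\theta_2&0\\2s_3&2\sigma&\theta_3\end{pmatrix},\qquad M=\begin{pmatrix}k+1&0\\ \nu&k-1\end{pmatrix},\qquad \nu=\frac{2fa_3}{a_2}. \tag{2.3}$$
The subclass $n^\alpha{}_\alpha=0$ is $\nu=\sigma=0$.

Let $v_\alpha$ be the tilt, $V=|v|$ and $\Gamma=(1-V^2)^{-1/2}$. We define
$$\begin{gathered}r=\theta_2+\theta_3,\qquad y=\tfrac12(\theta_2-\theta_3),\qquad s^2=s_2^2+s_3^2,\qquad v_\perp^2=v_2^2+v_3^2,\\ w=\gamma a_1^2\mu,\qquad E=\Gamma^2w,\qquad j_\alpha=Ev_\alpha,\qquad T_A=2s_A^2+Ev_A^2,\\ S_2=s_2+\tfrac12\nu s_3,\qquad S_3=s_3,\qquad J=y+\tfrac12\sigma\nu .\end{gathered} \tag{2.4}$$

Let $K$ and $M_s$ be the symmetric parts of $L$ and $M$. The spatial Ricci tensor, multiplied by $a_1^2$, is block diagonal with blocks $-\operatorname{tr}M_s^2$ and $\frac12[M,M^T]-2kM_s$. The spatial EFE read
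$$K'+rK=\tfrac12[L,L^T]-a_1^2\,{}^3\mathrm{Ric}+Evv^T+\tfrac12gw\,I .$$
Their components, together with the derivative of $\nu$, give
$$\theta_1'+r\theta_1=2(1+k^2)+\tfrac12\nu^2-2s^2+Ev_1^2+\tfrac12gw, \tag{2.5}$$
$$r'+r^2=4k^2+T_2+T_3+gw, \tag{2.6}$$
$$y'+ry=2k+\tfrac12\nu^2-2\sigma^2+\tfrac12(T_2-T_3), \tag{2.7}$$
$$\sigma'+r\sigma=2y\sigma-(1-k)\nu+2s_2s_3+Ev_2v_3,\qquad \nu'=4\sigma-2y\nu . \tag{2.8}$$
The constraints are
$$Q:=r\theta_1+\tfrac14r^2-y^2=1+3k^2+\tfrac14\nu^2+\sigma^2+s^2+EV^2+\tfrac12(1+g)w, \tag{2.9}$$
$$j_1=2J+kr-2k\theta_1, \tag{2.10}$$
$$j_2+\tfrac12\nu j_3=-(1+3k)S_2,\qquad j_3=(1-3k)S_3 . \tag{2.11}$$

The fluid equations imply that $\mu^{1/\gamma}u^a$ is divergence free, and that $\mu^{(\gamma-1)/\gamma}u_a\xi^a$ is constant along the fluid lines for every Killing vector $\xi$. Along these lines $(x^1)'=v_1$. Put
$$D=w^{1/\gamma}\Gamma=E^{(1+g)/2}(1-V^2)^{g/2},\qquad \hat r=r+2kv_1 .$$
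Taking $\xi=\partial_2,\partial_3$ and using (2.11), we obtain
$$D'=\lambda_0D,\qquad S_A'=\lambda_AS_A, \tag{2.12}$$
$$\lambda_0=g\theta_1-\hat r,\qquad \lambda_{2}=\theta_1-\tfrac32\hat r-(y+v_1),\qquad \lambda_{3}=\theta_1-\tfrac32\hat r+(y+v_1). \tag{2.13}$$
Since $\lambda_2+\lambda_3=3\lambda_0+(2-3g)\theta_1$, each solution has a constant $\mathcal K$ such that
$$S_2S_3=\mathcal K\,D^3a_1^{2-3g}. \tag{2.14}$$
This is a version of the monotone function $Z_2$ of [4].

By (2.11), $S_A$ vanishes exactly when the fluid velocity is orthogonal to $\partial_A$. We call a model *generic* if $S_2S_3\ne0$. The non-generic models form two invariant sets of codimension one. The two-form $d(\mu^{(\gamma-1)/\gamma}u)$ is proportional to the vorticity tensor. Since $M$ is invertible, its pull-back to a slice is non-zero when $s\ne0$, so such models rotate.

Differentiating (2.10) gives
$$j_1'+\hat rj_1=2(1+3k)s_2^2-2(1-3k)s_3^2+2\nu s_2s_3+E\big[(1+k)v_2^2-(1-k)v_3^2+\nu v_2v_3\big].$$
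In particular,
$$j_1'+\hat rj_1=-2(1-3k)s^2-(1-k)Ev_\perp^2\qquad\text{if }S_2=0, \tag{2.15}$$
$$j_1'+\hat rj_1=2(1+3k)s^2+(1+k)Ev_\perp^2\qquad\text{if }S_3=0. \tag{2.16}$$
With $N=1+\frac14\nu^2$, equations (2.7) and (2.8) also give
$$\frac JN=y+\tfrac14(\ln N)',\qquad\text{and}\qquad J'+rJ=2kN+\tfrac12T_2\quad\text{if }S_3=0 . \tag{2.17}$$

### 2.1 The compact state space

We take the Hubble parameter $H$ positive and set $d\tau=H\,dt$. Let
$$\alpha=\frac1{a_1H}=\frac3{\theta_1+r},\qquad\text{so that}\qquad \frac d{d\tau}=\alpha\,(\;)' .$$
The state vector is $(\alpha,\alpha\theta_\delta,\alpha\sigma,\alpha s_A,\alpha\nu,\alpha^2E,v_\delta)$, subject to the constraints. It is bounded, because $0<Q\le\frac13(\theta_1+r)^2$. Also $r>0$, since $Q\le r(\theta_1+r)-\frac34r^2$. The density parameter satisfies $\frac16\alpha^2E\le\Omega\le\frac13\alpha^2E$.

These are the usual expansion-normalised variables [3], in a frame whose angular velocity is linear in the shear. The denominators in their evolution equations are $1\pm(\gamma-1)V^2$, so the vector field is smooth up to $V=1$.

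Let $\mathcal P$ be the seven dimensional set of physical states and $\mathcal X$ its closure. Then $\mathcal X$ is compact and invariant, and $\mathcal P=\{\alpha>0,\ D>0\}$. All the equations above hold on $\mathcal X$ by continuity, after multiplication by a suitable power of $\alpha$. The set $\alpha=0$ consists of states of types I and II. The set $D=0$ consists of vacuum states and extremely tilted states.

The deceleration parameter lies in $[0,2]$. Hence every model exists for all large $t$ and $H\asymp t^{-1}$.

### 2.2 Two identities

For constants $b>0$ and $0\le m\le1$ define
$$B=\tfrac12\theta_1+\tfrac14(2+b)r-\tfrac12my,\qquad \chi=\tfrac14(3+2b-m^2),\qquad \zeta=B-\chi r .$$
Then
$$2\zeta=\theta_1-\tfrac12(1+b)r-m\big(y-\tfrac12mr\big),\qquad Q=\frac{B^2-\zeta^2}{\chi}-\big(y-\tfrac12mr\big)^2 . \tag{2.18}$$
Thus $B$ does not vanish on the cone $Q\ge0$, $\theta_1+r>0$. It follows that $\alpha B$ lies between two positive constants on $\mathcal X$.

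Equations (2.5)–(2.7) and (2.9) give $B'+rB=Q+k(kb-m)-W_0$, where
$$W_0=\tfrac m4\nu^2+(1-m)\sigma^2+\tfrac12Ev_1^2+\tfrac{2-b+m}4T_2+\tfrac{2-b-m}4T_3+\tfrac{\beta-b}4gw .$$
Combining this with (2.18), we find
$$\chi(\ln B)'=\zeta-\frac{W-\chi k(kb-m)}{B},\qquad W=\zeta^2+\chi\big[(y-\tfrac12mr)^2+W_0\big]. \tag{2.19}$$
Every term of $W$ is non-negative provided that $b+m\le2$ and $(\beta-b)w\ge0$.

For the second identity, eliminate $r\theta_1$ from (2.5) by means of (2.9), and add multiples of (2.6) and (2.7). For any constant $\ell$,
$$\begin{aligned}\big(\theta_1-\tfrac12y+\ell r\big)'={}&1-k+(4\ell-1)k^2-(\ell-\tfrac14)r^2-y^2+\tfrac12ry\\&-s^2-(\tfrac54-\ell)T_2-(\tfrac34-\ell)T_3-(\tfrac12-\ell g)w .\end{aligned} \tag{2.20}$$
The variables $\nu$ and $\sigma$ have cancelled.

## 3 Determination of the invariant measures

Let $\mathbb P$ be an ergodic invariant probability measure on $\mathcal X$. Statements about it are meant almost everywhere. Either $\alpha=0$ or $\alpha>0$. In the latter case each of $D,S_2,S_3$ is either zero or non-zero, by (2.12).

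### 3.1 Measures of types I and II

**Proposition 1.** *Take $b=\min(\beta,2)$ and $m=0$. If $\alpha=0$, then $\int(\alpha^2W)/(\alpha B)\,d\mathbb P>0$.*

*Proof.* We work with normalised variables, keeping the same names. The constant terms and the terms of lower degree in (2.5)–(2.9) then drop out. If the integral vanishes, there is an orbit on which $W=0$. On this orbit
$$y=\sigma=Ev_1^2=0,\qquad \theta_1=(1+b)\theta_2=(1+b)\theta_3 .$$
The source terms of the equations for $\theta_1,\theta_2,\theta_3$ are
$$F_1=\tfrac12\nu^2-2s^2+\tfrac12gw,\qquad F_2=\tfrac12\nu^2+T_2+\tfrac12gw,\qquad F_3=-\tfrac12\nu^2+T_3+\tfrac12gw .$$
They must obey $F_1=(1+b)F_2=(1+b)F_3$. Since $F_1\le F_2$ and $F_2\ge0$, all three vanish. Therefore $\nu=w=T_2=T_3=0$, and (2.9) gives $Q=0$. But (2.18) gives $Q=\chi r^2>0$. ∎

### 3.2 Measures with $\alpha>0$

Define the average $\langle F\rangle=\int\alpha F\,d\mathbb P\big/\int\alpha\,d\mathbb P$. It is finite whenever $\alpha F$ is bounded. We use two consequences of recurrence.

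**(A)** If $F'$ is bounded on one side by a function with finite average, then $\langle F'\rangle=0$. Otherwise Birkhoff's theorem would give $|F|\to\infty$ along almost every orbit.

**(B)** Suppose that $F'+PF=R$ with $P>0$. If $R\ge0$ then $F\ge0$, because $F$ is strictly increasing wherever it is negative. Consequently $R>0$ implies $F>0$, and $R=0$ implies $F=0$.

Apply (B) to $F=r-2k$, using (2.6). We get $r\ge2k$, hence $\hat r\ge0$. Both inequalities are strict if $s\ne0$ or $D>0$. We set
$$\Delta=\big\langle\theta_1-\tfrac32\hat r\big\rangle=\tfrac12\langle\lambda_2+\lambda_3\rangle,\qquad\text{so that}\qquad 3\langle\lambda_0\rangle=2\Delta+(3g-2)\langle\theta_1\rangle . \tag{3.1}$$
By (A), $\langle\lambda_0\rangle=0$ if $D>0$, and $\langle\lambda_A\rangle=0$ if $S_A\neq0$. We now list the possible cases.

*1. Measures with $S_2S_3\ne0$.*

Here $\Delta=0$.

*2. Measures with $S_3=0$ and $S_2\neq0$.*

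Rule (B), applied to (2.16) and (2.17), gives $v_1>0$ and $J>0$. By (A) and (2.17), $\langle y\rangle=\langle J/N\rangle>0$. Hence $\langle\lambda_2\rangle=0$ yields
$$\Delta=\langle y+v_1\rangle>0 .$$

*3. Measures with $s=0$ and $D=0$.*

Now $w=T_A=0$, so $r=2k$ by (B). In particular $k>0$ and $\hat r\le4k$. Averaging (2.5) gives $\langle\theta_1\rangle\ge k+1/k>6k$. Therefore $\Delta>0$.

*4. Measures with $S_2=0$, $S_3\ne0$ and $D=0$.*

We show that $\Delta>0$ here as well. By (2.11) we have $E>0$, so $V=1$ and $w=0$. By (2.15) and (B), $v_1<0$. Put $\kappa=-\langle v_1\rangle>0$.

Equation (2.15) implies
$$(\ln|j_1|)'\ge-r+\frac{1-k}{|v_1|}-(1-3k)|v_1| .$$
Rule (A) and Jensen's inequality give
$$\langle r\rangle\ge\frac{1-k}\kappa-(1-3k)\kappa .$$
If $\kappa\le\frac14\langle r\rangle$, this forces
$$\langle r\rangle^2\ge\frac{16(1-k)}{5-3k}\ge\frac83 .$$
On the other hand, for $\ell=\frac34$ the right side of (2.20) is at most $1-k+2k^2-\frac7{16}r^2$. Hence $\langle r\rangle^2\le\frac{16}7<\frac83$. We conclude that
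$$\kappa>\tfrac14\langle r\rangle . \tag{3.2}$$

Next use (2.19) with $b=2/(1+k)$ and $m=kb=2-b$, which is allowed because $w=0$. Since $Ev_1^2>0$, we get $\langle\zeta\rangle=\langle W/B\rangle>0$. The relation $\langle\lambda_3\rangle=0$ reads $\langle y\rangle=\kappa-\Delta$, and by definition $\langle\theta_1\rangle=\Delta+\frac32\langle r\rangle-3k\kappa$. Substituting in (2.18) and using $m+3k=\frac12m(5+3k)$, we obtain
$$0<2\langle\zeta\rangle=(1+m)\Delta-\tfrac12m\big[(5+3k)\kappa-(1+m)\langle r\rangle\big].$$
Finally,
$$5+3k-4(1+m)=\frac{(1-k)(1-3k)}{1+k}>0 .$$
By (3.2) the square bracket is positive, and so $\Delta>0$.

*5. Measures with $S_2=0$, $S_3\neq0$ and $D>0$.*

These require $\beta>\beta_c$. Suppose instead that $\beta\le\beta_c$, and take $b=\beta$, $m=k\beta$, so that $b+m\le2$. As in case 4, $\kappa=-\langle v_1\rangle>0$ and $\langle\zeta\rangle>0$. But $\langle\lambda_0\rangle=\langle\lambda_3\rangle=0$ gives
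$$\big\langle\theta_1-\tfrac12(1+\beta)r\big\rangle=-k(1+\beta)\kappa\le0,$$
$$\big\langle y-\tfrac12mr\big\rangle=\tfrac12(2-\beta-m)\langle r\rangle+(1-2k+m)\kappa>0 .$$
By (2.18), $\langle\zeta\rangle\le0$, a contradiction.

*6. Measures with $s=0$ and $D>0$, for $\beta\le2$.*

We show that $\mathbb P$ is concentrated at the Collins point $\mathcal C$:
$$r=\frac2{\sqrt\beta},\quad y=k\sqrt\beta,\quad \theta_1=\frac{1+\beta}{\sqrt\beta},\quad gw=\frac{4(1-k^2\beta)}\beta,\quad \sigma=\nu=s=V=0 . \tag{3.3}$$
By (2.11), (2.15) and (B), we have $V=0$.

Let $k>0$ first, and write $\bar r=\langle r\rangle$, $\bar y=\langle y\rangle$. The relation $\langle\lambda_0\rangle=0$ and (2.10) give $\langle J\rangle=\frac12k\beta\bar r$. By (2.17) we have $J>0$, $\bar y=\langle J/N\rangle$ and, averaging $(\ln J)'$, $\bar r=2k\langle N/J\rangle$. Therefore
$$0<\bar y\le\langle J\rangle=\tfrac12k\beta\bar r,\qquad \bar r\bar y\ge2k . \tag{3.4}$$
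Identity (2.20) with $\ell=1/(2g)$ gives
$$\langle\Phi(r,y)\rangle=1-k+k^2\beta,\qquad \Phi(r,y)=\tfrac14\beta r^2+y^2-\tfrac12ry .$$
The form $\Phi$ is positive definite because $\beta\ge1$. Put $z=\bar y/\bar r$. The function $\beta/(4z)+z-\frac12$ is positive and decreasing for $0<z\le\frac12k\beta$, since $k^2\beta<1$. By Jensen's inequality and (3.4),
$$\langle\Phi\rangle\ge\Phi(\bar r,\bar y)=\bar r\bar y\Big(\frac\beta{4z}+z-\frac12\Big)\ge2k\Big(\frac1{2k}+\frac{k\beta}2-\frac12\Big)=1-k+k^2\beta .$$
So equality holds throughout. Hence $r$ and $y$ are constant, with the values in (3.3), and $N=1$. The remaining values follow from (2.6), (2.8) and (2.10).

If $k=0$, use (2.19) with $b=\beta$ and $m=0$. Then $\zeta=\lambda_0/(2g)$ has zero average, so $W=0$. Thus $y=\sigma=0$ and $\theta_1=\frac12(1+\beta)r$. Equation (2.8) gives $\nu=0$. Comparing (2.5) with (2.6) gives $gw=4/\beta$, and (2.9) then yields (3.3).

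### 3.3 Consequences

In every case $\langle\theta_1\rangle>0$. For $D>0$ this follows from $g\langle\theta_1\rangle=\langle\hat r\rangle>0$. For $D=0$ it follows from cases 1–4 and the definition of $\Delta$. The list and (3.1) now give the following result.

**Proposition 2.** *Let $\mathbb P$ be ergodic with $\alpha>0$. If $\beta=2$, assume also that $S_2S_3=0$.*

*(a) If $\beta\le2$ and $D=0$, then $\langle\lambda_0\rangle>0$.*

*(b) If $\beta>2$ and $S_2S_3=0$, then $\Delta>0$.*

*(c) If $\beta\le2$ and $D>0$, then either $\mathbb P$ is concentrated at $\mathcal C$, or else $S_2=0$, $S_3\ne0$ and $\beta>\beta_c$.*

*Proof.* For (a), cases 1–4 give $\Delta\ge0$, with strict inequality if $S_2S_3=0$. The claim follows from (3.1).

When $D>0$, equation (3.1) reads $2\Delta=(2-3g)\langle\theta_1\rangle$. Together with cases 2–4 this proves (b). In (c) the same relation excludes cases 1 and 2, which leaves cases 5 and 6. ∎

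## 4 The late time behaviour

### 4.1 Absorbing sets

The next lemma is a form of the standard permanence criterion [10,11].

**Lemma.** *Let $\mathcal Y$ be a compact forward invariant set, and let $\mathcal U\subset\mathcal Y$ be relatively open, with $\mathcal U$ and $\mathcal Y\setminus\mathcal U$ forward invariant. Let $\mathcal L:\mathcal U\to\mathbb R$ be continuous with compact sublevel sets, and let $d\mathcal L/d\tau$ extend to a continuous function $\psi$ on $\mathcal Y$. Suppose that $\int\psi\,d\mathbb P<0$ for every ergodic measure on $\mathcal Y\setminus\mathcal U$.*

*Then there is a constant $C$ such that every orbit in $\mathcal U$ eventually stays in $\{\mathcal L\le C\}$. The time needed, and the supremum of $\mathcal L$ along the forward orbit, are bounded in terms of the initial value of $\mathcal L$.*

*Proof.* There is a time $T>0$ such that $\int_0^T\psi\,d\tau\le-2$ along every orbit in $\mathcal Y\setminus\mathcal U$. Otherwise time averages over longer and longer orbit segments would accumulate at an invariant measure with $\int\psi\ge0$. The ergodic decomposition excludes this.

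By continuity, $\int_0^T\psi\,d\tau\le-1$ for initial points in a neighbourhood of $\mathcal Y\setminus\mathcal U$. This neighbourhood contains $\{\mathcal L>C_0\}$ for some $C_0$. So $\mathcal L$ drops by at least one over time $T$ whenever it starts above $C_0$. It never changes by more than $T\max|\psi|$ within that time. Take $C=C_0+2T\max|\psi|$. ∎

We apply the Lemma with $m=0$ and $b=\min(\beta,2)$.

For $\beta\le2$, define on $\mathcal P$
$$\mathcal L_1=\chi\ln B-\frac1{2g}\ln D=\frac\beta4\ln B-\frac1{2g}\ln\frac{D}{B^{1+g}} .$$
Since $B$ is bounded below and $D/B^{1+g}$ is bounded above, the sublevel sets are compact in $\mathcal P$. By (2.19),
$$\mathcal L_1'=\frac{kv_1}g-\frac{W-\chi\beta k^2}B .$$

For $\beta>2$, define on $\{\alpha>0,\ S_2S_3\ne0\}$
$$\mathcal L_2=\tfrac74\ln B-\tfrac14\ln|S_2S_3|=\ln B-\tfrac14\ln\frac{|S_2S_3|}{B^3}.$$
The ratio $|S_2S_3|/B^3$ is bounded, so the sublevel sets are again compact. They may contain states with $V=1$. By (2.19),
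$$\mathcal L_2'=\tfrac32kv_1-\frac{W-\frac72k^2}B .$$

Both functions $\alpha\mathcal L_i'$ extend continuously to $\mathcal X$. Their integrals against measures with $\alpha=0$ are negative by Proposition 1. For measures with $\alpha>0$ we have $\langle(\ln B)'\rangle=0$, so the extensions have averages
$$\langle\mathcal L_1'\rangle=-\frac{\langle\lambda_0\rangle}{2g},\qquad \langle\mathcal L_2'\rangle=-\frac\Delta2 .$$
Proposition 2(a),(b) therefore verifies the hypothesis of the Lemma in each of the following settings.

**(L1)** $\beta<2$, with $\mathcal Y=\mathcal X$ and the function $\mathcal L_1$.

**(L2)** $\beta=2$, with $\mathcal Y$ the closure of $\mathcal P\cap\{S_2S_3=\mathcal KD^3\}$ and the function $\mathcal L_1$. On this set, $\alpha>0$ and $D=0$ imply $S_2S_3=0$.

**(L3)** $\beta>2$, with $\mathcal Y=\mathcal X$ and the function $\mathcal L_2$.

**(L4)** The parameters $(k,\beta)\in[0,k_1]\times[1,2]$, where $k_1<\frac13$, are treated as additional constant variables. The set $\mathcal Y$ is the closure of $\mathcal P\cap\{S_2=0\}$ in the extended space, and the function is $\mathcal L_1$.

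In (L4) the absorbing set is uniform in the parameters.

### 4.2 The flow near the Collins point

Let $\beta\le2$. Near $\mathcal C$ we can use $(r,w,\sigma,\nu,j_1,S_2,S_3)$ as coordinates. Indeed, the Jacobian of (2.9) and (2.10) with respect to $(\theta_1,y)$ is $2r(1-k^2\beta)\ne0$. The linearised system is block triangular, and its blocks are as follows (compare [4,6]).

- The variable $j_1$ has eigenvalue $-r$.
- The variables $S_2$ and $S_3$ have eigenvalues $\frac12r[\beta(1-k)-2]$ and $\frac12r[\beta(1+k)-2]$.
- By (2.8), the $(\sigma,\nu)$ block has trace $-r$ and determinant $4(1-k^2\beta)>0$.
- The $(r,w)$ block has trace $-r$ and determinant $2r^2\beta(1-k^2\beta)/(3+\beta)>0$.

To obtain the last block, put $\xi=\theta_1-\frac12(1+\beta)r$ and $\chi=\frac14(3+2\beta-k^2\beta^2)$. For $j_1=0$ the linearised constraints give
$$\tfrac12(1+g)\,\delta w=2\chi r\,\delta r+r(1-k^2\beta)\,\delta\xi .$$
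Equations (2.6) and (2.12) then become
$$\delta r'=-2r\,\delta r+g\,\delta w,\qquad \delta w'=r\,\delta w-\frac{4\chi r^2}{1+g}\,\delta r .$$

Thus $\mathcal C$ is a sink for $\beta<\beta_c$. Within $S_3=0$ it is a sink for all $\beta<2$.

Now let $\beta=\beta_c$. If $k=0$, we restrict the flow to $S_2=0$. There is then a simple zero eigenvalue, in the direction of $S_3$, and the other eigenvalues have negative real parts. We use the centre manifold theorem with parameters [14]. The centre manifold can be chosen inside the invariant set $\sigma=\nu=S_2=0$, and symmetric under $S_3\to-S_3$. The reduced equation is
$$S_3'=G(S_3^2,k,\beta)\,S_3,\qquad G=\lambda_3,\qquad G(0,k,\beta)=\tfrac12r[\beta(1+k)-2].$$

At $\beta=\beta_c$, the derivatives of even functions on the centre manifold are $O(S_3^4)$. Hence $\lambda_0=O(S_3^4)$, and (2.15) gives
$$j_1=-\frac1r\Big[2(1-3k)+\frac{(1-k)(1-3k)^2}w\Big]S_3^2+O(S_3^4).$$
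Eliminating $y$ and $\theta_1$ from $\lambda_3$ by means of (2.10) and (2.13), we find
$$G=\tfrac12(3+k)\lambda_0+\Big(\frac12+\frac{1+k^2}E\Big)j_1 .$$
The coefficient of $S_3^2$ in $G$ is therefore strictly negative. This has two consequences.

1. At $\beta=\beta_c$ the point $\mathcal C$ is asymptotically stable.
2. For nearby parameters with $\beta>\beta_c$, there is a fixed neighbourhood of $\mathcal C$ in $\{S_2=0\}$ whose maximal compact invariant subset is an arc. The arc consists of $\mathcal C$, two equilibrium points $\mathcal R_\pm$ related by $S_3\to-S_3$, and two orbits running from $\mathcal C$ to $\mathcal R_\pm$.

### 4.3 The asymptotic states

**Theorem.** *Let $-\frac19<h<0$ and $1\le\gamma<2$. Consider an expanding Bianchi VI$_h$ solution of the EFE with source (1.1), as $t\to\infty$. Convergence refers to the expansion-normalised variables.*

*(i) If $\gamma\le\gamma_c$, the solution converges to the Collins point.*

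*(ii) Let $\gamma_c<\gamma<\frac65$. If $S_3=0$, the solution converges to the Collins point. If $S_3\neq0$, it eventually stays in a compact subset of $\mathcal P\cap\{S_3\ne0\}$ which depends only on $h$ and $\gamma$. In particular $\Omega$, $V$, $1-V$ and the Hubble-normalised vorticity have positive lower bounds. Moreover $S_2=O(t^{(5\gamma-6)/\gamma})$, and along every fluid line*
$$a_1\asymp t,\qquad |\partial_2|\asymp t^{(4-3\gamma)/\gamma},\qquad |\partial_3|\asymp t^{2(\gamma-1)/\gamma}. \tag{4.1}$$

*(iii) There is $\gamma_1(h)\in(\gamma_c,\frac65]$ such that, for $\gamma_c<\gamma<\gamma_1(h)$, every solution with $S_3\ne0$ converges to the rotating self-similar solution of [7]. There is $h_0>0$ such that one can take $\gamma_1(h)=\frac65$ whenever $-h_0<h<0$.*

*(iv) If $\gamma=\frac65$, the forward orbit of each generic solution lies in a compact subset of $\mathcal P\cap\{S_2S_3\ne0\}$.*

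*(v) If $\gamma>\frac65$, each generic solution satisfies*
$$\Omega\asymp1,\qquad \Gamma\asymp t^{\frac{5\gamma-6}{3(2-\gamma)}} . \tag{4.2}$$

*Proof.* Suppose that an invariant subset of $\mathcal P$ carries no ergodic measure other than the one at $\mathcal C$, and that $\mathcal C$ is asymptotically stable within it. Every non-empty compact invariant subset carries an ergodic measure, and so contains $\mathcal C$. Applying this to future limit sets shows that every orbit with compact forward closure in the subset converges to $\mathcal C$. Applying it to past limit sets shows that $\{\mathcal C\}$ is its only non-empty compact invariant subset.

*(i)* Here $\beta\le\beta_c<2$. Combine the preceding remark with (L1), Proposition 2(c) and section 4.2.

*(ii)* The same argument applies within $S_3=0$. For $S_3\ne0$, let $\mathcal Y$ be the closure of the forward orbit of the absorbing set from (L1). It is a compact subset of $\mathcal P$. The only ergodic measure on $\mathcal Y\cap\{S_3=0\}$ is the one at $\mathcal C$, where $\lambda_3>0$. The Lemma with $\mathcal L=-\ln|S_3|$ gives the required compact set. On it the tilt and the vorticity do not vanish, so the lower bounds follow by continuity.

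Since $\alpha\asymp1$ and $H\asymp t^{-1}$, we have $a_1\asymp t$. The decay of $S_2$ follows from (2.14), because $2-3g=(5\gamma-6)/\gamma$. Along a fluid line,
$$(\ln|\partial_3|)'=\theta_3+(k-1)v_1=(1-g)\theta_1+\lambda_0-\lambda_3,$$
$$\big(\ln(|\partial_2||\partial_3|/\sqrt N)\big)'=\hat r=g\theta_1-\lambda_0 .$$
The quantities $D$, $|S_3|$ and $N$ are all $\asymp1$, so integration gives (4.1).

*(iii)* Fix a threshold point $P_0=(k_0,\beta_c(k_0))$ with $0\le k_0<\frac13$. For nearby parameters $P=(k,\beta)$ with $k\ge0$ and $\beta\le2$, let $\mathcal A_P$ be the union of the compact invariant subsets of $\mathcal P\cap\{S_2=0\}$. By (L4), all the $\mathcal A_P$ lie in one compact set of physical states. By Proposition 2(c), section 4.2 and the opening remark, $\mathcal A_{P_0}=\{\mathcal C\}$.

As $P\to P_0$, any limit of points of $\mathcal A_P$ has its whole orbit in that compact set, and hence belongs to $\mathcal A_{P_0}$. So $\mathcal A_P$ lies in the neighbourhood of section 4.2 when $P$ is close to $P_0$. For $\beta>\beta_c$ it is therefore the arc described there.

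Now let $\beta_c<\beta<2$ and $S_3\neq0$. By (ii), the future limit set is a compact connected invariant subset of $\mathcal A_P\setminus\{\mathcal C\}$. It must be $\mathcal R_+$ or $\mathcal R_-$. The solution of [7] is itself a tilted equilibrium point in $\mathcal P$. By (ii) it has $S_3\ne0$, so it coincides with $\mathcal R_+$ or $\mathcal R_-$, and these two points represent isometric solutions.

The choice $k_0=\sqrt{-h}$ gives $\gamma_1(h)$. The choice $k_0=0$ covers a neighbourhood of $(k,\beta)=(0,2)$. For all small $k>0$, this neighbourhood contains the entire interval $2/(1+k)<\beta<2$, which gives $h_0$.

*(iv)* For $\beta=2$, equation (2.14) reads $S_2S_3=\mathcal KD^3$, and $\mathcal K\ne0$. The claim follows from (L2).

*(v)* By (L3), $\alpha\asymp1$ and $|S_2S_3|\asymp1$. Both factors are bounded, so $|S_3|\asymp1$. Since $E\ge|j_3|=(1-3k)|S_3|$, we get $E\asymp1$ and $\Omega\asymp1$. Again $a_1\asymp t$, so (2.14) gives $D\asymp t^{-(2-3g)/3}$. Finally $\Gamma^g=E^{(1+g)/2}/D$, which proves (4.2). ∎

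## 5 Concluding Remarks

For $-\frac19<h<0$ and $1\le\gamma<2$, the Theorem assigns every generic model to one of three regimes: vanishing, intermediate or extreme tilt. The regime depends only on $h$ and $\gamma$. In all three the density parameter stays bounded away from zero, so no generic model approaches a vacuum plane wave. Part (iii) proves the attractor property suggested in [7] globally, in the parameter range stated there, and without the restriction $n^\alpha{}_\alpha=0$.

Two further consequences can be read off. Irrotational models have $S_3=0$, so for $\gamma<\frac65$ they converge to the Collins solution. The closing remark of [7], that such models are asymptotically extremely tilted, therefore does not hold in this range. Also, by (4.2), the future proper time $\int dt/\Gamma$ of a fluid element in a generic model is finite exactly when $\gamma>\frac32$. Incompleteness of this kind was studied in [15] by means of the local attractors.

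Several questions remain open. The constants $\gamma_1(h)$ and $h_0$ come from a compactness argument and are not explicit. For $\gamma_1(h)\le\gamma<\frac65$ we have proved the bounds and power laws of part (ii), but we have not excluded bounded oscillations. For $\gamma\ge\frac65$ we have not proved convergence to a single point, and we have not treated the non-generic models. Finally, the condition $h>-\frac19$ enters through the sign of $1-3k$ in (2.11) and (2.15). For $h<-\frac19$ the vacuum attractors and closed orbits found in [4] show that the global picture is different.

## References

[1] A. R. King and G. F. R. Ellis, Commun. Math. Phys. **31** (1973) 209.

[2] J. Wainwright and G. F. R. Ellis (eds.), *Dynamical Systems in Cosmology*, Cambridge University Press, 1997.

[3] C. G. Hewitt, R. Bridson and J. Wainwright, *The asymptotic regimes of tilted Bianchi II cosmologies*, gr-qc/0008037.

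[4] S. Hervik, R. J. van den Hoogen, W. C. Lim and A. A. Coley, *Late-time behaviour of the tilted Bianchi type VI$_h$ models*, gr-qc/0703038.

[5] C. G. Hewitt and J. Wainwright, Class. Quantum Grav. **10** (1993) 99.

[6] J. D. Barrow and S. Hervik, *The future of tilted Bianchi universes*, gr-qc/0304050.

[7] P. S. Apostolopoulos, *Equilibrium points of the tilted perfect fluid Bianchi VI$_h$ state space*, gr-qc/0407040.

[8] S. Hervik, *The asymptotic behaviour of tilted Bianchi type VI$_0$ universes*, gr-qc/0403040.

[9] A. A. Coley and S. Hervik, *A dynamical systems approach to the tilted Bianchi models of solvable type*, gr-qc/0409100.

[10] S. J. Schreiber, J. Differential Equations **162** (2000) 400.

[11] B. M. Garay and J. Hofbauer, SIAM J. Math. Anal. **34** (2003) 1007.

[12] J. M. Heinzle and C. Uggla, *Monotonic functions in Bianchi models: why they exist and how to find them*, arXiv:0907.0653.

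[13] S. Hervik, W. C. Lim, P. Sandin and C. Uggla, *Future asymptotics of tilted Bianchi type II cosmologies*, arXiv:1004.3661.

[14] J. Carr, *Applications of Centre Manifold Theory*, Springer, 1981.

[15] A. A. Coley, S. Hervik and W. C. Lim, *Fluid observers and tilting cosmology*, gr-qc/0605128.
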